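\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\nf}[1]{\left\Vert #1\right\Vert_F}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\PAR}{P_{\mathrm{AR}}}
\newcommand{\PML}{P_{\mathrm{ML}}}
\newcommand{\Popt}{P_{\mathrm{opt}}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
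\newtheorem{defn}{Definition}
\newtheorem*{ex}{Example}
\newtheorem{rem}{Remark}

\begin{document}
\title{Algebraic reduction with a bounded SNR gap,\\ and exact ML decoding at constant cost per codeword}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Algebraic reduction decodes a space-time code from a division algebra by absorbing a unit into the codeword and then rounding. Luzzi, Rekaya-Ben Othman and Belfiore proved that it has diversity $2$ on the $2\times2$ channel. We extend the method to any number of antennas, and add a regularization that depends on the channel and the rate but not on the noise. The resulting linear receiver is within a bounded SNR gap of ML decoding, and even of the best code of the same size designed for the channel. The bound is uniform in the channel and in the constellation size $M$. Lattice decoding with MMSE-GDFE preprocessing does not have this property.\\
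We then remove the gap to ML. For a fixed number of antennas, exact ML decoding of any linear code with $M$-QAM symbols takes $O(\log M)$ arithmetic operations in the worst case. It takes $O(1)$ operations per codeword after a channel preprocessing whose cost is polylogarithmic in $M$.
\end{abstract}

\section{Introduction}
Space-time codes from division algebras \cite{SRS,BRV} combine full rate with full diversity, but their maximum likelihood (ML) decoding is expensive. For the Golden Code with $M$-QAM symbols, the fast ML decoder of \cite{SB} has worst-case complexity $O(M^{2.5})$. A cheaper strategy is to reduce the lattice once per channel realization, and then detect each codeword by zero forcing (ZF) and rounding.

\emph{Algebraic reduction} performs the first step with the units of the algebra. It was introduced for number fields in \cite{RBV}, and for quaternion algebras by Luzzi, Rekaya-Ben Othman and Belfiore \cite{LRB}. Their main result is that, with ZF detection, it has diversity $2$ on the $2\times2$ channel, where ML decoding has diversity $4$. They observed in simulations that with MMSE-GDFE preprocessing the loss with respect to ML is a few dB, and they left algebras of higher degree for future work.

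Stronger guarantees have since been obtained for reduction-aided receivers with MMSE-GDFE preprocessing. Jald\'en and Elia \cite{JE} proved that they attain the diversity-multiplexing tradeoff (DMT) of ML decoding, at a cost linear in the rate. This concerns exponents only, and allows an unbounded SNR gap. The proximity factors of Ling \cite{Li} and the vanishing gap of Singh, Elia and Jald\'en \cite{SEJ} are measured against lattice decoding, which ignores the boundary of the constellation, and not against ML. Ordentlich and Erez \cite{OE} proved that integer forcing with perfect codes and outer codes is within a constant number of bits of capacity on every channel. Their guarantee is on the rate rather than on the error curve.

In this paper we compare error probabilities directly, channel by channel. There are two main results.
\begin{itemize}
\item[-] \emph{Bounded gap} (Theorem \ref{gap}). For algebras of any degree $n$ and any number $n_r$ of receive antennas, a regularized algebraic reduction followed by rounding is within a fixed number of dB of the best code of the same size and energy under ML decoding. This holds for every channel matrix, every $M$ and every target error probability up to $\frac12$. In particular the diversity is $nn_r$. The regularization is essential: with MMSE-GDFE the gap is unbounded even if the lattice search is exact (Proposition \ref{mmse}).
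\item[-] \emph{No gap} (Theorem \ref{exact}). A bounded number of reductions and roundings gives the exact ML decision in $O(\log M)$ operations, the order of complexity at which \cite{JE} obtains the DMT. If the reductions are tabulated for the channel, each codeword costs $O(1)$ operations, the order of complexity of a linear receiver.
\end{itemize}

Regularizations other than MMSE were considered in \cite{JE,PMJ}, and the idea of a guarantee valid for all channels comes from approximate universality \cite{TV}. The second result uses Lenstra's method of branching along flat directions \cite{Le}. Algorithms of this type solve convex integer programs with rational data in polynomial time in fixed dimension (see \cite{HK,VGZC}), and Eisenbrand \cite{Ei} solved linear ones with a fixed number of constraints in a linear number of arithmetic operations. Flat directions were precomputed for linear systems with a varying right-hand side by Kannan \cite{Ka} and by Eisenbrand and Shmonin \cite{ES}. What we add is a way to index these directions for a quadratic objective with arbitrary real data, so that the right one is found in constant time. The number of antennas is fixed throughout; for the opposite regime of many antennas and binary symbols, see \cite{Pa}.
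\medskip\par
Section \ref{model} fixes the model. Section \ref{reduction} defines the receiver, and Section \ref{search} gives the search for the unit. The bounded gap and its consequences are proved in Section \ref{performance}. Section \ref{ml} is devoted to exact ML decoding, with one proof deferred to the Appendix.

\section{System model and notation}\label{model}
\subsection{System model}
With $n\geq2$ transmit and $n_r\geq1$ receive antennas, the received signal is
$$Y=HX+W,\qquad X\in M_n(\C),\quad H,Y,W\in\C^{n_r\times n}.$$
The entries of $W$ are independent circular Gaussian variables of variance $N_0$. The matrix $H\neq0$ is arbitrary and known to the receiver.

Let $\mathcal{A}\subset M_n(\C)$ be a central division algebra of degree $n$ over an imaginary quadratic field, such as $\Q(i)$. Let $\Lambda$ be a nonzero scalar multiple of a full lattice in $\mathcal{A}$, and let $\mo$ be an order with $\mo\Lambda\subset\Lambda$. Fix a $\Z$-basis $w_1,\ldots,w_d$ of $\Lambda$, where $d=2n^2$. For $M=q^2$, $q\geq2$, the code consists of the $M^{n^2}$ equiprobable matrices
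$$X=\sum_{k=1}^d s_kw_k-X_0,\qquad s_k\in\{0,\ldots,q-1\},\qquad X_0=\frac{q-1}{2}\sum_{k=1}^dw_k.$$
When the $w_k$ come from a $\Z[i]$-basis, the $s_k$ pair up into $M$-QAM symbols.

\subsection{Notation}
The $w_k$ form a real basis of $M_n(\C)$. We write $[V]$ for the point of $\Lambda$ obtained by rounding the coordinates of $V$ in this basis. Let $a$ be the least constant such that these coordinates are always bounded by $a\nf{V}$, and let
$$b=\max_{|t_k|\leq1/2}\Big\Vert\sum_kt_kw_k\Big\Vert_F,\qquad \me=b^2M.$$
Then $ab\geq\frac12$, and every codeword satisfies $\nf{X}^2\leq\me$.

\begin{rem}[\textbf{Units of norm $1$}]
Every $U$ in the group $\mo^1=\{U\in\mo\;|\;\det U=1\}$ satisfies $U\Lambda=\Lambda$. By Hey's theorem (see \cite{Kl}), $\mo^1$ is discrete and cocompact in $SL_n(\C)$, because $\mathcal{A}$ is a division algebra. Hence
\begin{equation}\label{CO}
C_\mo=\sup_{g\in SL_n(\C)}\ \min_{U\in\mo^1}\nf{Ug}^2
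\end{equation}
is finite. The arithmetic-geometric mean inequality gives $C_\mo\geq n$. We set $K=8a^2b^2C_\mo\geq4$.
\end{rem}

\begin{ex}[\textbf{The Golden Code}]
Here $n=2$ and the basis is orthonormal, so $a=1$ and $b^2=2$. The Dirichlet polyhedron computed in \cite{LRB} gives $C_\mo\approx4.47$.
\end{ex}

\section{Regularized algebraic reduction}\label{reduction}
\subsection{Choice of the regularization}
For $\mu>0$ consider the decreasing function
$$\psi(\mu)=\det\left(I+H^HH/\mu\right)^{1/n}.$$
We choose $\mu$ so that
\begin{equation}\label{mu}
KM\leq\psi(\mu)<2KM.
\end{equation}
Thus $1/\mu$ is an SNR at which the mutual information exceeds the rate $n\log_2M$ by a bounded number of bits. The true noise level plays no role.

To find $\mu$, start from $\mu=\nf{H}^2$, where $\psi\leq1+\frac1n<KM$, and halve $\mu$ until $\psi^n\geq(KM)^n$. Each step at most doubles $\psi$, so (\ref{mu}) holds at the end. After $j$ steps $\psi^n>2^j$, so there are $O(\log M)$ steps.

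\subsection{Choice of $U$ and detection}
Put $Q=H^HH+\mu I$ and $D^2=\mu\me$, and let
\begin{equation}\label{criterion}
U=\argmin_{V\in\mo^1}\ \tr\left(VQ^{-1}V^H\right).
\end{equation}
For $\mu=0$ this would be the criterion of \cite{LRB}. Since $\det(Q)^{1/n}=\mu\psi(\mu)$, (\ref{CO}) and (\ref{mu}) give
\begin{equation}\label{Ubound}
\nf{UQ^{-1/2}}^2\leq\frac{C_\mo}{\mu\psi(\mu)}\leq\frac{1}{8a^2D^2}.
\end{equation}
The receiver filters, rounds and removes the unit:
\begin{equation}\label{receiver}
\tilde X=Q^{-1}H^HY,\qquad \hat X=U^{-1}\big[U(\tilde X+X_0)\big]-X_0.
\end{equation}
We denote its error probability by $\PAR(H,N_0)$. Let $\Pi$ be the orthogonal projection onto the column space of $H$.

\begin{lem}\label{radius}
If $\nf{\Pi W}<D$, then $\hat X=X$. Consequently
\begin{equation}\label{upper}
\PAR(H,N_0)\leq2^{n^2}e^{-D^2/(2N_0)}.
\end{equation}
\end{lem}
\begin{IEEEproof}
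We have $\tilde X-X=Q^{-1}(H^H\Pi W-\mu X)$. The matrix $Q^{-1/2}\begin{pmatrix}H^H&-\sqrt\mu I\end{pmatrix}$ has orthonormal rows, so
$$\nf{Q^{1/2}(\tilde X-X)}^2\leq\nf{\Pi W}^2+\mu\nf{X}^2<2D^2.$$
By (\ref{Ubound}), $\Vert U(\tilde X-X)\Vert_F<\frac{1}{2a}$, so all the coordinates of $U(\tilde X-X)$ have absolute value less than $\frac12$. As $U(X+X_0)\in\Lambda$, the rounding is correct. Finally, $\Pi W$ lies in a space of complex dimension at most $n^2$. Thus $\mathbb{E}\exp(\nf{\Pi W}^2/2N_0)\leq2^{n^2}$, and Markov's inequality gives (\ref{upper}).
\end{IEEEproof}

\section{The approximation algorithm}\label{search}
The search of \cite{LRB} is a greedy walk through a tiling of hyperbolic space. A greedy walk also works in higher degree, without a presentation of $\mo^1$, if the set of moves is large enough. Let $L=(4C_\mo)^n$ and
$$S=\{V\in\mo^1\;|\;\nf{V}^2\leq L^n\}.$$
This finite set contains $I$ and is computed once for the code.
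\medskip\par\noindent
\textbf{INPUT:} $Q$. \emph{Set $G=Q^{-1}$ and $U=I$.}\\
\textbf{REPEAT}
\begin{enumerate}
\item \emph{Find $V\in S$ minimizing $\tr(VGV^H)$, taking $V=I$ if it is a minimizer.}
\item \emph{Update $G\leftarrow VGV^H$ and $U\leftarrow VU$.}
\end{enumerate}
\textbf{UNTIL} $V=I$.\\
\textbf{OUTPUT:} $U$.

\begin{prop}
For every $H$, the algorithm returns a minimizer of (\ref{criterion}) after at most $\log_2M+O(1)$ iterations.
\end{prop}
\begin{IEEEproof}
Scaling $G$ does not affect the algorithm, so assume $\det G=1$. Initially $\tr G\leq n\psi(\mu)<2nKM$. At any stage write $G=\Omega\,\mathrm{diag}(p_1,\ldots,p_n)\,\Omega^H$, where $\Omega\in SU(n)$ and $p_n\leq1$ is the smallest eigenvalue.

Suppose that $\tr G>L$. Put $\eta=\frac{1}{4C_\mo}$ and $g=\mathrm{diag}(\eta,\ldots,\eta,\eta^{1-n})^{1/2}\,\Omega^H\in SL_n(\C)$. By (\ref{CO}) there is $V\in\mo^1$ with $\nf{Vg^{-1}}^2\leq C_\mo$. Then $\nf{V}^2\leq C_\mo\eta^{1-n}=L/4$, so $V\in S$. Moreover
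$$\tr(VGV^H)\leq C_\mo\tr(gGg^H)\leq C_\mo\left(\eta\tr G+\eta^{1-n}\right)=\frac{\tr G+L}{4}<\frac{\tr G}{2}.$$
So each iteration at least halves the trace until $\tr G\leq L$.

At that point $p_n\geq L^{1-n}$. A minimizer $V$ of $\tr(VGV^H)$ over the whole group satisfies $\nf{V}^2\leq C_\mo/p_n\leq L^n$, and so belongs to $S$. One more iteration reaches the global minimum, and the algorithm stops at the next one at the latest.
\end{IEEEproof}

\section{Performance of the regularized reduction}\label{performance}
\subsection{SNR gap}
Let $\PML(H,N_0)$ be the ML error probability of our code. Let $\Popt(H,N_0)$ be the infimum of the ML error probability over all codebooks of $M^{n^2}$ equiprobable $n\times n$ matrices with average energy at most $\me$. These codebooks may depend on $H$ and $N_0$. Clearly $\Popt\leq\PML$.

\begin{theo}\label{gap}
Let $\Gamma=384\,n^2(2K)^n$. For all $n_r$, $M$, $H$ and $N_0$ such that $\Popt(H,N_0)\leq\frac12$,
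$$\PAR(H,N_0/\Gamma)\leq\Popt(H,N_0)\leq\PML(H,N_0).$$
In particular, $\PAR(H,N_0/\Gamma)\leq2\,\Popt(H,N_0)$ holds without any restriction.
\end{theo}

The proof consists in showing that no codebook can tolerate much more noise than the radius $D$ of Lemma \ref{radius}.

\begin{lem}\label{converse}
Let $N_1=32(2K)^nD^2$. If $N_0\geq N_1$, then $\Popt(H,N_0)\geq0.6$. If $N_0\leq N_1$, then
$$\Popt(H,N_0)\geq\tfrac14\,e^{-4n^2N_1/N_0}.$$
\end{lem}
\begin{IEEEproof}
Fix a codebook as in the definition of $\Popt$, and let $N_0\geq N_1$. At most a quarter of the codewords have energy greater than $4\me$. For each of the others,
\begin{align*}
p(Y|X)&\leq\frac{e}{(\pi N_0)^{nn_r}}\exp\left(-\frac{\nf{Y-HX}^2}{N_0}-\frac{\nf{X}^2}{4\me}\right)\\
&\leq\frac{e}{(\pi N_0)^{nn_r}}\exp\left(-\tr\left(Y^H(N_0I+4\me HH^H)^{-1}Y\right)\right),
\end{align*}
where the second line is the maximum of the first over $X\in M_n(\C)$. The last expression has integral $e\det(I+\theta H^HH/\mu)^n$, where $\theta=4D^2/N_0\leq\frac{1}{8(2K)^n}$. The determinant is a polynomial in $\theta$ with nonnegative coefficients and constant term $1$. Since $\theta\leq1$, (\ref{mu}) gives
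$$\det(I+\theta H^HH/\mu)\leq1+\theta\psi(\mu)^n\leq1+M^n/8.$$
The decision regions are disjoint, so the probability of correct decoding is at most
$$\frac14+\frac{e\,(1+M^n/8)^n}{M^{n^2}}=\frac14+e\left(\frac{1}{M^n}+\frac18\right)^n\leq\frac14+e\left(\frac{3}{16}\right)^2<0.4.$$

Now let $N_0\leq N_1$. The ML decision can be taken to be a function of $\Pi Y$ that does not depend on the noise level. At level $N_1$, the probability that $\nf{\Pi W}^2>4n^2N_1$ is at most $\frac14$ by Markov's inequality. So the event that an error occurs and $\nf{\Pi W}^2\leq4n^2N_1$ has probability at least $\frac14$ at this level. On this event, the density of $\Pi W$ at level $N_0$ is at least $e^{-\nf{\Pi W}^2/N_0}\geq e^{-4n^2N_1/N_0}$ times its density at level $N_1$. The second claim follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{gap}]
If $\Popt(H,N_0)\leq\frac12$, Lemma \ref{converse} shows that $z=N_1/N_0>1$. Since $\Gamma D^2/(2N_0)=6n^2z$, the bound (\ref{upper}) gives
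$$\PAR(H,N_0/\Gamma)\leq2^{n^2}e^{-6n^2z}\leq(2e^{-2})^{n^2}e^{-4n^2z}\leq\tfrac14e^{-4n^2z}\leq\Popt(H,N_0).$$
If $\Popt(H,N_0)>\frac12$, the last assertion of the theorem is trivial.
\end{IEEEproof}

The constant $\Gamma$ has not been optimized. For the Golden Code it is about $75$ dB, so the theorem proves that the gap is bounded but does not predict its practical size.

\subsection{Diversity}
Averaging Theorem \ref{gap} over $H$ gives $\mathbb{E}\,\PAR(H,N_0/\Gamma)\leq2\,\mathbb{E}\,\PML(H,N_0)$ for every fading law. For Rayleigh fading we obtain the following.

\begin{cor}
On the i.i.d.\ Rayleigh channel, the receiver (\ref{receiver}) has diversity order $nn_r$ for fixed $M$, and attains the optimal DMT. For the Golden Code with $n_r=2$, its diversity order is $4$.
\end{cor}
\begin{IEEEproof}
The ratio $\rho=\me/N_0$ equals the SNR up to a bounded factor. Put $t=(\ln\rho)^2$. If $\psi(t/\rho)\geq2KM$, then $\mu>t/\rho$ by (\ref{mu}), so $D^2>tN_0$ and $\PAR\leq2^{n^2}e^{-t/2}$. This decays faster than any power of $\rho$. The complementary event is an outage at SNR $\rho/t$ and rate $n\log_2(2KM)$. By \cite{ZT}, when $M\doteq\rho^{r/n}$ its probability decays with the optimal exponent, which is the piecewise linear function of $r$ equal to $(n-r)(n_r-r)$ at the integers $0\leq r\leq\min(n,n_r)$.
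\end{IEEEproof}

\subsection{Comparison with MMSE-GDFE preprocessing}
The optimal DMT is also attained with MMSE-GDFE preprocessing \cite{JE}. We now show that the bounded gap is not.

In this subsection $\mu=\alpha N_0$ for a constant $\alpha>0$, and $Q$ and $\tilde X$ are defined as before with this $\mu$. An MMSE-GDFE lattice decoder outputs a point $\hat X\in\Lambda-X_0$ that makes $\Vert Q^{1/2}(\tilde X-\hat X)\Vert_F$ small. The usual implementations all guarantee
\begin{equation}\label{cell}
\nf{Q^{1/2}(\tilde X-\hat X)}^2\leq C\det(Q)^{1/n}
\end{equation}
for a constant $C$. Indeed, with $U$ as in (\ref{criterion}), the matrix $E=\det(Q)^{-1/2n}Q^{1/2}U^{-1}$ has determinant $1$ and $\nf{E^{-1}}^2\leq C_\mo$. Its squared singular values are therefore at most $C_\mo^{n-1}$, and (\ref{receiver}) satisfies (\ref{cell}) with $C=b^2C_\mo^{n-1}$. Then so does an exact lattice search. So do LLL-aided ZF and ZF-DFE with a larger $C$, since they approximate the minimum distance within a constant factor \cite{Ba}.

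\begin{prop}\label{mmse}
Fix $M$ and a channel $H$ of rank $\varrho$, with $0<\varrho<n$. As $N_0\to0$, any decoder satisfying (\ref{cell}) has error probability at least $\exp(-O(N_0^{-\varrho/n}))$, whereas $\PML\leq\exp(-c/N_0)$ for some $c>0$. Its SNR gap to ML is therefore unbounded.
\end{prop}
\begin{IEEEproof}
We have $\det(Q)^{1/n}=O(N_0^{1-\varrho/n})$. By (\ref{cell}), correct decoding requires
$$\nf{Q^{-1/2}(H^HW-\mu X)}^2\leq\tau,\qquad\text{where }\tau=O(N_0^{1-\varrho/n}).$$
Let $\sigma^2>0$ be the largest eigenvalue of $H^HH$. Given $X$, the component of the first column of this matrix along a corresponding eigenvector is a complex Gaussian variable of variance $N_0\sigma^2/(\sigma^2+\mu)$. This is at least $N_0/2$ for small $N_0$. A disc has the largest Gaussian measure when it is centered at the mean, so the squared modulus of this component exceeds $\tau$ with probability at least $e^{-2\tau/N_0}$.

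On the other hand, differences of distinct codewords are invertible, so $H$ is injective on the code. The union bound gives the estimate for $\PML$.
\end{IEEEproof}

When $n_r<n$, the proposition applies to every channel.

\section{Removing the gap}\label{ml}
In real coordinates, with $m=2nn_r$, ML decoding is the problem
\begin{equation}\label{ils}
\text{minimize } f(\bs)=\Vert\by-\bA\bs\Vert^2\ \text{ over }\ \bs\in\{0,\ldots,q-1\}^d,\qquad \bA\in\R^{m\times d},\quad\by\in\R^m.
\end{equation}
In this section $\bA$ is an arbitrary real matrix, of any rank, so the results apply to every linear code. All implied constants depend only on $d$ and $m$. An \emph{operation} is an exact addition, subtraction, multiplication, division, comparison, integer part or memory access.

\begin{theo}\label{exact}
Fix $d$ and $m$.
\begin{enumerate}
\item[a)] For all $\bA$, $\by$ and $q$, a solution of (\ref{ils}) can be found in $O(\log q)$ operations.
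\item[b)] From $\bA$ and $q$ alone, one can build a table in $(\log 2q)^{O(1)}$ operations. With this table, a solution for any $\by$ is found using $O(1)$ operations and $O(1)$ evaluations of $\lfloor\log_2x\rfloor$ with $1\leq x\leq q^{O(1)}$.
\end{enumerate}
\end{theo}

The function $\lfloor\log_2x\rfloor$ reads the exponent of a floating-point number. On this range it can also be evaluated in $O(\log\log 4q)$ operations by binary search, or in $O(1)$ operations with a table of size $O(q)$ that does not depend on the channel.

A single reduction cannot serve for all $\by$, because the shape of the set of good candidates changes when $\by$ is near the boundary of the constellation or outside it. We will see that this shape is determined, up to a bounded factor, by $3d+1$ exponents.

\subsection{Slices and signatures}
A \emph{slice} is a pair $(\bs_0,\bT)$, where $\bs_0\in\Z^d$ and $\bT\in\Z^{d\times k}$ has rank $k$ and entries of size $q^{O(1)}$. A point $\bx\in\R^k$ is \emph{feasible} if $\bs_0+\bT\bx\in[0,q-1]^d$. To \emph{solve} the slice is to minimize $f(\bs_0+\bT\bx)$ over the feasible integer points. Problem (\ref{ils}) is the slice $(\mathbf{0},\mathbf{I})$.

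Suppose that $k\geq1$ and that there are feasible real points. Let $\bar\bx$ be a real minimizer, and $\bar\bs=\bs_0+\bT\bar\bx$. The Karush--Kuhn--Tucker conditions provide multipliers $\lambda_j\geq0$, which vanish unless $\bar s_j\in\{0,q-1\}$. For every feasible $\bx=\bar\bx+\bu$ they give
\begin{equation}\label{kkt}
f(\bs_0+\bT\bx)-f(\bar\bs)=\Vert\bA\bT\bu\Vert^2+\sum_{j=1}^d\lambda_j|(\bT\bu)_j|.
\end{equation}
We can find $\bar\bx$ and the $\lambda_j$, or detect infeasibility, in $O(1)$ operations. Indeed, for each of the $3^d$ choices of active constraints the conditions form a linear system of equations and inequalities of bounded size, which can be solved by Fourier--Motzkin elimination.

Set $\lambda_j=0$ whenever the $j$th row of $\bT$ is zero. Let $\gamma$ be the largest absolute value of an entry of $\bA\bT$. If $\gamma$ and all the $\lambda_j$ vanish, then $f$ is constant on the feasible set, and we reset $\lambda_j=1$ for one nonzero row of $\bT$. Let $Z=\max(\gamma^2,\lambda_1,\ldots,\lambda_d)>0$, and let $g(\bu)$ be the right-hand side of (\ref{kkt}) divided by $Z$. In all cases, a feasible integer point minimizing $g(\bx-\bar\bx)$ solves the slice.

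Define the weights and functions
$$\omega_0=\frac{\gamma^2}{Z},\quad\varphi_0(\bu)=\frac{\Vert\bA\bT\bu\Vert_\infty^2}{\gamma^2},\qquad\omega_j=\frac{\lambda_j}{Z},\quad\varphi_j(\bu)=|(\bT\bu)_j|\quad(1\leq j\leq d),$$
with $\varphi_0=0$ if $\gamma=0$. Then
\begin{equation}\label{sandwich}
\max_j\omega_j\varphi_j\leq g\leq(m+d)\max_j\omega_j\varphi_j.
\end{equation}
Next, put $\beta_j^-=\bar s_j+\frac12$ and $\beta_j^+=q-\frac12-\bar s_j$. These numbers lie in $[\frac12,q]$. An \emph{integer} point $\bx$ is feasible if and only if $\bx-\bar\bx$ belongs to
$$\mathcal{P}=\{\bu\;|\;-\beta_j^-\leq(\bT\bu)_j\leq\beta_j^+\ \text{ for all }j\}.$$

Let $N$ be the largest absolute value of an entry of $\bT$, and let $R=q^{O(1)}$ be the least power of $2$ that is at least $4q\,k\,k!\,N^{k-1}$. By Cramer's rule, $\Vert\bT\bu\Vert_\infty\leq4q$ implies $\Vert\bu\Vert_1\leq R$, and hence $\varphi_j(\bu)\leq R^2$ for all $j$. Put
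$$\varepsilon=\tfrac14(2R)^{1-k},\qquad t_0=\varepsilon^2,\qquad\delta=t_0/R^2.$$
Both $t_0$ and $\delta$ are powers of $4$, and they depend only on $\bT$ and $q$.

\begin{defn}[\textbf{Signatures}]
A \emph{signature} for $\bT$ is a list of powers of $4$,
$$\hat\omega_0,\ldots,\hat\omega_d\in[\delta,1],\qquad\hat\beta_1^\pm,\ldots,\hat\beta_d^\pm\in[1,4q],$$
such that $\hat\omega_j=1$ for some $j$ with $\varphi_j\not\equiv0$. The signature \emph{of the slice} is obtained by rounding $\max(\omega_j,\delta)$ and $\beta_j^\pm$ up to powers of $4$.
\end{defn}

There are $O((\log q)^{3d+1})$ signatures for each $\bT$.

\subsection{Flat directions}
The \emph{lattice width} of a convex body $\mb\subset\R^k$ is the minimum of $\max_{\mb}\bc\cdot\bu-\min_{\mb}\bc\cdot\bu$ over nonzero $\bc\in\Z^k$. It is invariant under translation. Khinchin's flatness theorem (see \cite[Theorem 2.1]{ES}) states that a convex body with no integer point has lattice width at most a constant $w(k)$. Let $\kappa=16(m+d)\max_{k\leq d}w(k)$.

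A \emph{level} is a power of $4$ in $[t_0,R^2]$. To a signature and a level $t$ we attach the polytope
$$\mb(t)=\left\{\bu\;\middle|\;-\hat\beta_j^-\leq(\bT\bu)_j\leq\hat\beta_j^+\ \ (1\leq j\leq d),\quad\hat\omega_j\varphi_j(\bu)\leq t\ \ (0\leq j\leq d)\right\}.$$
It increases with $t$, contains $\mathbf{0}$ in its interior, and depends on $\by$ and $\bs_0$ only through the signature. We call $t$ \emph{flat} if $\mb(t)$ has lattice width at most $\kappa$.

\begin{lem}\label{flat}
\begin{enumerate}
\item[a)] For every signature, the level $t_0$ is flat.
\item[b)] Take the signature of a slice, and let $\bx^*$ be a feasible integer point minimizing $g(\bx-\bar\bx)$. Then $\bx^*-\bar\bx\in\mb(t_1)$ for some flat level $t_1$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
a) Choose $j$ with $\hat\omega_j=1$ and $\varphi_j\not\equiv0$. On $\mb(t_0)$ we have $|\ell(\bu)|\leq\varepsilon$ for a linear form $\ell$ with a coefficient of absolute value at least $1$. Namely, $\ell$ is a suitable row of $\bA\bT/\gamma$ if $j=0$, and the $j$th row of $\bT$ otherwise. As $\mb(t_0)\subset[-R,R]^k$, its volume is at most $2\varepsilon(2R)^{k-1}=\frac12$. The volume is the average number of integer points in a translate, so some translate contains none. The flatness theorem applies.

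b) The point $\bu^*=\bx^*-\bar\bx$ lies in $\mathcal{P}\subset\mb(R^2)$. Let $t_1$ be the least level with $\bu^*\in\mb(t_1)$. If $t_1=t_0$, we conclude by a). Otherwise $\bu^*\notin\mb(t_1/4)$, so for some $j$
$$\hat\omega_j\varphi_j(\bu^*)>t_1/4\geq t_0=\delta R^2.$$
This forces $\hat\omega_j>\delta$, and hence $\hat\omega_j<4\omega_j$. By (\ref{sandwich}), $g(\bu^*)>t_1/16$.

Let $\theta=\frac{1}{16(m+d)}$ and $\bu\in\theta\mb(t_1)$. Since $\hat\beta_j^\pm<4\beta_j^\pm$, we have $\bu\in\mathcal{P}$. Since $\omega_j\leq\hat\omega_j$ and each $\varphi_j$ is homogeneous of degree $1$ or $2$, (\ref{sandwich}) gives
$$g(\bu)\leq(m+d)\theta t_1=t_1/16<g(\bu^*).$$
An integer point of $\bar\bx+\theta\mb(t_1)$ would thus be feasible and better than $\bx^*$. So there is none, and $\mb(t_1)$ has lattice width at most $w(k)/\theta\leq\kappa$.
\end{IEEEproof}

We do not know $t_1$, but one direction works for all flat levels at once.

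\begin{lem}\label{direction}
There is a constant $\kappa'$ with the following property. Given $\bA$, $\bT$, $q$ and a signature, one can compute in $O(\log q)$ operations a matrix $\bC\in GL_k(\Z)$, with entries of size $q^{O(1)}$, whose first row $\bc$ satisfies $|\bc\cdot\bu|\leq\kappa'$ on $\mb(t)$ for every flat level $t$.
\end{lem}
The proof uses the LLL algorithm and is given in the Appendix.

\subsection{The algorithm}
\noindent\textbf{INPUT:} \emph{a slice $(\bs_0,\bT)$ of dimension $k$.}
\begin{enumerate}
\item \emph{If $k=0$, return $\bs_0$ if it lies in $[0,q-1]^d$, and nothing otherwise.}
\item \emph{If there is no feasible real point, return nothing. Otherwise compute $\bar\bx$ and the signature of the slice.}
\item \emph{Obtain $\bC$ and $\bc$ from Lemma \ref{direction}. Let $\mathbf{t}$ be the first column of $\bT\bC^{-1}$, and let $\bT'$ consist of the other $k-1$ columns.}
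\item \emph{For each integer $h$ with $|h-\bc\cdot\bar\bx|\leq\kappa'$, solve the slice $(\bs_0+h\mathbf{t},\bT')$ recursively.}
\end{enumerate}
\textbf{OUTPUT:} \emph{the point with the least value of $f$ among those returned in step 4, if there is any.}
\medskip\par

\begin{IEEEproof}[Proof of Theorem \ref{exact}]
As $\bC$ is unimodular, the slice $(\bs_0+h\mathbf{t},\bT')$ consists of the points $\bs_0+\bT\bx$ with $\bc\cdot\bx=h$, and integer points correspond to integer points. Suppose that $(\bs_0,\bT)$ has a feasible integer point. By Lemmas \ref{flat} and \ref{direction}, it has a solution $\bx^*$ with $|\bc\cdot(\bx^*-\bar\bx)|\leq\kappa'$. This solution belongs to one of the slices of step 4. By induction on $k$, the algorithm is correct.

The recursion has depth at most $d$ and branching at most $2\kappa'+1$, so there are $O(1)$ calls. If $\bT$ has entries of size $q^{O(1)}$, so does $\bT'$. As the depth is bounded, these exponents are bounded in terms of $d$ and $m$. In each call, $R$ and the signature are found in $O(\log q)$ operations by repeated doubling, step 3 costs $O(\log q)$, and the rest costs $O(1)$. This proves a).

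For b), observe that $\bC$ and $\bT'$ depend only on $\bA$, $q$, $\bT$ and the signature. They do not depend on $h$, or otherwise on $\by$ and $\bs_0$. We can therefore store them in a tree whose root is $\bT=\mathbf{I}$. Each node holds $\bT$ and its constants $R$ and $\delta$, together with an array that gives $\bC$ and the child $\bT'$ for every signature. The tree has $O((\log q)^{d(3d+1)})$ entries, each computed in $O(\log q)$ operations. During decoding, the signature is located in the array from the binary exponents of $3d+1$ numbers between $q^{-O(1)}$ and $q^{O(1)}$, and step 3 becomes a memory access. Each call then costs $O(1)$.
\end{IEEEproof}

\section{Conclusions}
With a regularization matched to the rate, algebraic reduction and rounding stay within a bounded SNR gap of the best code on every channel, for algebras of any degree. A bounded tree of reductions removes the gap to ML decoding, and keeps the cost per codeword independent of the constellation size.\\
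These results concern the dependence on the channel, the SNR and $M$. The constants grow at least exponentially with the number of antennas, and operations are counted in exact arithmetic. We have not determined the best value of $\Gamma$, nor whether the cost $O(\log M)$ without a table is optimal.

\appendix[Proof of Lemma \ref{direction}]
The polytope $\mb(t)$ is defined by at most $2m+4d$ linear inequalities. Their coefficients can be computed without square roots, since $\sqrt{t/\hat\omega_0}$ is a power of $2$. Thus $\mb(t)$ has at most $\nu=2^{2m+4d}$ vertices, which can be listed in $O(1)$ operations once these powers of $2$ are known. Define
$$F_t(\bc)=\sum_{\mathbf{v}\text{ vertex of }\mb(t)}(\bc\cdot\mathbf{v})^2,\qquad h_t(\bc)=\max_{\bu\in\mb(t)}|\bc\cdot\bu|.$$
Then $h_t^2\leq F_t\leq\nu h_t^2$, and in particular $F_{t/4}\leq\nu F_t$. Moreover $\mb(t)$ lies between the $\ell_1$ balls of radii $t_0/N$ and $R$. So at all levels
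\begin{equation}\label{cond}
q^{-O(1)}\Vert\bc\Vert^2\leq F_t(\bc)\leq q^{O(1)}\Vert\bc\Vert^2.
\end{equation}

We use the following facts from \cite{LLL}. A basis $\bc_1,\ldots,\bc_k$ of $\Z^k$ that is LLL-reduced for a positive definite form $F$ satisfies
\begin{equation}\label{lll}
F(\bc_1)\leq2^{k-1}\min_{\bc\in\Z^k\setminus\{\mathbf{0}\}}F(\bc),\qquad\prod_iF(\bc_i)\leq2^{k(k-1)/2}\det F.
\end{equation}
In fixed dimension, a run of the algorithm with $J$ swaps costs $O(J+1)$ operations. Let $\Delta$ be the product, for $i=1,\ldots,k$, of the Gram determinants of $\bc_1,\ldots,\bc_i$ with respect to $F$. Size reduction leaves $\Delta$ unchanged, and a swap multiplies it by at most $\frac34$.

Put $\kappa'=(2^d\nu)^{1/2}\kappa$. Start with the standard basis and go through the levels $t=R^2,R^2/4,\ldots,t_0$ in decreasing order. At each level, LLL-reduce the current basis for $F_t$, and stop as soon as $F_t(\bc_1)\leq\kappa'^2$. Let $\bC$ have rows $\bc_1,\ldots,\bc_k$.

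At a flat level, some nonzero integer vector $\bc$ has $h_t(\bc)\leq\kappa$, because $\mathbf{0}\in\mb(t)$. By (\ref{lll}), the stopping test is then satisfied. As $t_0$ is flat, the procedure stops, and it does so at a level $t'$ that is at least every flat level $t$. Hence $h_t(\bc_1)\leq h_{t'}(\bc_1)\leq\kappa'$. By (\ref{cond}) and (\ref{lll}), the entries of $\bC$ have size $q^{O(1)}$.

It remains to count the swaps. By (\ref{cond}), initially $\Delta\leq q^{O(1)}$. Also $\Delta\geq q^{-O(1)}$ at all times, since independent integer vectors have Euclidean Gram determinant at least $1$. There are $O(\log q)$ levels, and passing from $t$ to $t/4$ multiplies $\Delta$ by at most $\nu^{k^2}$. So the total number of swaps over all levels is $O(\log q)$, and so is the total number of operations. \qed

\begin{thebibliography}{40}
\bibitem{Ba} L. Babai, ``On Lov\'asz' lattice reduction and the nearest lattice point problem'', \emph{Combinatorica}, 6 (1986), 1--13.
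\bibitem{BRV} J.-C. Belfiore, G. Rekaya, E. Viterbo, ``The Golden Code: a $2\times2$ full-rate space-time code with non-vanishing determinants'', \emph{IEEE Trans. Inform. Theory}, 51 (2005).
\bibitem{Ei} F. Eisenbrand, ``Fast integer programming in fixed dimension'', Research Report MPI-I-2003-NWG2-002, Max-Planck-Institut f\"ur Informatik, 2003.
\bibitem{ES} F. Eisenbrand, G. Shmonin, ``Parametric integer programming in fixed dimension'', arXiv:0801.4336.
\bibitem{HK} R. Hildebrand, M. K\"oppe, ``A new Lenstra-type algorithm for quasiconvex polynomial integer minimization with complexity $2^{O(n\log n)}$'', arXiv:1006.4661.
\bibitem{JE} J. Jald\'en, P. Elia, ``DMT optimality of LR-aided linear decoders for a general class of channels, lattice designs, and system models'', arXiv:0905.4023.
\bibitem{Ka} R. Kannan, ``Lattice translates of a polytope and the Frobenius problem'', \emph{Combinatorica}, 12 (1992), 161--177.
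\bibitem{Kl} E. Kleinert, ``Units of classical orders: a survey'', \emph{L'Enseignement Math\'ematique}, 40 (1994), 205--248.
\bibitem{LLL} A. K. Lenstra, H. W. Lenstra, L. Lov\'asz, ``Factoring polynomials with rational coefficients'', \emph{Math. Ann.}, 261 (1982), 515--534.
\bibitem{Le} H. W. Lenstra, ``Integer programming with a fixed number of variables'', \emph{Math. Oper. Res.}, 8 (1983), 538--548.
\bibitem{Li} C. Ling, ``On the proximity factors of lattice reduction-aided decoding'', arXiv:1006.1666.
\bibitem{LRB} L. Luzzi, G. Rekaya-Ben Othman, J.-C. Belfiore, ``Algebraic reduction for space-time codes based on quaternion algebras'', arXiv:0809.3365.
\bibitem{OE} O. Ordentlich, U. Erez, ``Precoded integer-forcing universally achieves the MIMO capacity to within a constant gap'', arXiv:1301.6393.
\bibitem{PMJ} J. Pan, W.-K. Ma, J. Jald\'en, ``MIMO detection by Lagrangian dual maximum-likelihood relaxation: reinterpreting regularized lattice decoding'', \emph{IEEE Trans. Signal Process.}, 62 (2014).
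\bibitem{Pa} D. Papailiopoulos, ``Polynomial-time MIMO detection at the maximum-likelihood threshold'', arXiv:2609.19405.
\bibitem{RBV} G. Rekaya, J.-C. Belfiore, E. Viterbo, ``A very efficient lattice reduction tool on fast fading channels'', Proceedings of ISITA 2004, Parma, Italy.
\bibitem{SRS} B. A. Sethuraman, B. Sundar Rajan, V. Shashidhar, ``Full-diversity, high-rate space-time block codes from division algebras'', \emph{IEEE Trans. Inform. Theory}, 49 (2003), 2596--2616.
\bibitem{SEJ} A. Singh, P. Elia, J. Jald\'en, ``Achieving a vanishing SNR-gap to exact lattice decoding at a subexponential complexity'', arXiv:1107.4021.
\bibitem{SB} M. O. Sinnokrot, J. R. Barry, ``Fast maximum-likelihood decoding of the Golden Code'', arXiv:0811.2201.
\bibitem{TV} S. Tavildar, P. Viswanath, ``Approximately universal codes over slow-fading channels'', \emph{IEEE Trans. Inform. Theory}, 52 (2006).
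\bibitem{VGZC} S. I. Veselov, D. V. Gribanov, N. Yu. Zolotykh, A. Yu. Chirkov, ``A polynomial algorithm for minimizing discrete convic functions in fixed dimension'', arXiv:2011.00598.
\bibitem{ZT} L. Zheng, D. N. C. Tse, ``Diversity and multiplexing: a fundamental tradeoff in multiple-antenna channels'', \emph{IEEE Trans. Inform. Theory}, 49 (2003), 1073--1096.
\end{thebibliography}
\end{document}
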